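\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Restriction estimates for monomial quadratic surfaces]{Restriction estimates for monomial quadratic surfaces of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fourier restriction for surfaces defined by quadratic monomials, or equivalently by graphs. Cao, Miao and Pang found the range of exponents, up to its boundary, when a generalized Jacobian does not vanish identically. We determine the exact range, boundary included, for a larger class of graphs. For an arbitrary graph we identify a further obstruction, and we prove the estimate up to the critical line for all admissible target exponents outside an interval of length less than two. We remove this interval for complete bipartite graphs, including the four-cycle left open by Cao, Miao and Pang. The proofs combine Steiner symmetrization with two forms of broad--narrow analysis.
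\end{abstract}

\maketitle

\section{Introduction}

An $n$-tuple $\Q$ of real quadratic forms on $\R^d$ defines a surface $\{(\xi,\Q(\xi))\}$ of codimension $n$, with extension operator
\[
Ef(x,y):=\int_{\R^d}e\big(x\cdot\xi+y\cdot\Q(\xi)\big)f(\xi)\dd\xi,\qquad (x,y)\in\R^d\times\R^n.
\]
The restriction problem asks for which $1\le p\le\infty$ and $1\le q<\infty$ one has
\begin{equation}\label{aim}
\|Ef\|_{L^q(\R^{d+n})}\lesssim\|f\|_{L^p(\R^d)}\qquad\text{for all $f$ supported in $[0,1]^d$.}
\end{equation}

For the parabola the answer is classical \cite{Zyg}. For other hypersurfaces there was major progress in 2026, beginning with \cite{OAI}; see \cite{Tem} for the hyperbolic paraboloid in $\R^3$. We do not use these recent works.

In higher codimension, sharp results are scattered. Christ \cite{Chr85} settled the nondegenerate case $d=n=2$. Bak--Lee \cite{BL} and Oberlin \cite{Obe} treated the tuple of all quadratic monomials; see also \cite{Gres}. Mockenhaupt \cite{Moc} derived $L^2$ estimates from an integrability condition on the Hessian determinant of $y\cdot\Q$, and such conditions are compared in \cite{CLMP}. The case $d=3$, $n=2$ is studied in \cite{GO,DV}. Estimates for all quadratic surfaces, not sharp in general, are proved in \cite{GOZZ,GGO}.

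We consider tuples of distinct monomials. Such a tuple has the form $\Q(\xi)=(\xi_i\xi_j)_{ij\in G}$, where $G$ is a graph on $\{1,\dots,d\}$ with $n\ge1$ edges and loops are allowed. Let $w_j$ be the degree of the vertex $j$, a loop counting twice, and let $w=w(G):=\max_jw_j$. We regard a loop as a cycle of length one.

The closest earlier result is due to Cao, Miao and Pang \cite[Theorem 1.1]{CMP}. They assume that $w\ge2$, that $d\ge n$, and that a generalized Jacobian of $\Q$ does not vanish identically. By \cite[Section 2]{CMP}, the last two conditions say that each component of $G$ is a tree or has a single cycle, of odd length. They prove \eqref{aim} for
\begin{equation}\label{cmp}
q>w+2,\qquad \frac1p+\frac{w+1}q<1,
\end{equation}
and show that this is sharp up to the boundary. They also allow a quadratic form in new variables to be added to the last monomial. They single out the four-cycle as an example beyond their method.

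For a general graph, the degree does not determine the answer. Let $X_y$ be the Hessian matrix of $y\cdot\Q$, and define
\begin{equation}\label{qG}
D(y):=\det(I+X_y^2)^{1/2},\qquad q_G:=\inf\Big\{q:\int_{\R^n}D(y)^{1-q/2}\dd y<\infty\Big\}.
\end{equation}
Let $q_G^*$ be the least even integer that is at least $q_G$. Our first theorem has no hypothesis on $G$.

\begin{theorem}\label{general}
For every graph $G$, the number $q_G$ is rational and $w+2\le q_G<2w+2$. Moreover:

\noindent{\rm(1)} If \eqref{aim} holds, then
\begin{equation}\label{nec}
q>q_G,\qquad\frac1p+\frac{w+1}q\le1.
\end{equation}

\noindent{\rm(2)} The estimate \eqref{aim} holds if $q>q_G^*$ and $\frac1p+\frac{w+1}q<1$.

\noindent{\rm(3)} If $G$ has no loop and $q$ is at least the smallest even integer exceeding $q_G$, then \eqref{aim} is equivalent to \eqref{nec}.
\end{theorem}

Thus, off the critical line $\frac1p+\frac{w+1}q=1$, only the interval $q_G<q\le q_G^*$ is undecided. It is empty when $q_G$ is even. The next two theorems remove it for further classes of graphs.

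The \emph{core} of $G$ is the graph that remains after repeatedly deleting vertices of degree at most one.

\begin{theorem}\label{exact}
Let $w\ge2$. Suppose that each component $H$ of the core of $G$ satisfies one of the following:

\noindent{\rm(a)} $H$ is an odd cycle;

\noindent{\rm(b)} $H$ is an even cycle and $w\ge3$;

\noindent{\rm(c)} $w(H)<w$ and $q_H^*\le w+2$, which is automatic if $2w(H)\le w$.

\noindent Then \eqref{aim} holds if and only if
\[
q>w+2,\qquad\frac1p+\frac{w+1}q\le1.
\]
\end{theorem}

\begin{theorem}\label{segre}
Let $G=K_{a,b}$ be the complete bipartite graph with $2\le a\le b$. Then $q_G=a+b+1$, and \eqref{aim} holds for
\[
q>a+b+1,\qquad\frac1p+\frac{b+1}q<1.
\]
\end{theorem}

\begin{remark}
The graphs of \cite{CMP} are those for which every component of the core satisfies (a). For them, Theorem \ref{exact} decides every boundary point of \eqref{cmp}. The perturbed case of \cite{CMP} is improved in Corollary \ref{perturbed}.

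Suppose more generally that $w\ge2$ and that no component of $G$ has more edges than vertices. Theorem \ref{exact} and Proposition \ref{expo} show that the range \eqref{cmp} is valid exactly when $w\ge3$ or $G$ has no even cycle. For the four-cycle $K_{2,2}$, the correct threshold is $q>5$, whereas \eqref{cmp} would give $q>4$.

It is natural to ask whether \eqref{nec} is sufficient for every graph. We do not prove this. Section \ref{final} lists what remains open.
\end{remark}

Let us describe the proofs. When $q$ is even, $\|Ef\|_q^q$ is a positive multilinear form in $f$. If $j$ carries no loop, the constraints defining this form are linear in the $j$th coordinates of the frequencies. The Brascamp--Lieb--Luttinger inequality \cite{BLL} then allows Steiner symmetrization in $\xi_j$, much as in Christ's work on the $k$-plane transform \cite{Chr84}. A loop adds a quadratic constraint. We prove a rearrangement inequality that tolerates it, at the price of a small weight. After symmetrizing in every coordinate, $f$ is dominated by a sum of Gaussians, whose extensions are explicit.

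Theorems \ref{exact} and \ref{segre} use the broad--narrow method of Bourgain and Guth \cite{BG}. For Theorem \ref{exact}, we cut $f$ into slabs of equal $L^p$ mass rather than equal width, an idea borrowed from Christ and Kiselev \cite{CK}. The narrow part then gains from the inequality $p<q$ alone, so the argument works on the critical line. For Theorem \ref{segre}, the narrow part includes planes in all directions. When $a=b$, the broad part is estimated by viewing products of $a$ extensions as extensions from hypersurfaces.

\vskip0.3cm
\noindent\textbf{Outline of the paper.} Section \ref{sec2} studies $q_G$ and proves the necessary conditions. Section \ref{sec3} completes the proof of Theorem \ref{general}. Sections \ref{sec4} and \ref{sec5} prove Theorems \ref{segre} and \ref{exact}, respectively. Section \ref{final} contains an application and further remarks.

\vskip0.3cm
\noindent\textbf{Notation.} We write $e(t)=e^{2\pi it}$ and $f_U=f\chi_U$. The dual exponent of $p$ is $p'$, and $B_R$ is a ball of radius $R\ge1$ in $\R^{d+n}$. Implicit constants may depend on $G$, the exponents and $\epsilon$. For $\delta\in(0,\infty)^d$, we write $[\delta]=\delta_1\cdots\delta_d$, and $\delta\xi$ and $\xi/\delta$ are taken coordinatewise. Throughout, $g(\xi)=e^{-\pi|\xi|^2}$. ``Interpolation'' with no other estimate named means interpolation with the trivial $L^1\to L^\infty$ bound, together with H\"older's inequality on $[0,1]^d$.

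\section{Properties of the exponent $q_G$}\label{sec2}

If $\tilde f(\xi)=f(c+\delta\xi)$, then
\begin{equation}\label{scale}
|Ef(x,y)|=[\delta]\,\big|E\tilde f\big(\delta(x+X_yc),(\delta_i\delta_jy_{ij})_{ij\in G}\big)\big|.
\end{equation}
The linear map on the right has determinant $\prod_j\delta_j^{w_j+1}$. In particular, the cube in \eqref{aim} can be replaced by any other cube. Translating $Ef$ amounts to multiplying $f$ by a unimodular function, so estimates on $B_R$ do not depend on the center of the ball.

The Gaussian integral gives
\begin{equation}\label{gauss}
|Eg(x,y)|=D(y)^{-1/2}e^{-\pi x\cdot(I+X_y^2)^{-1}x},\qquad\int|Eg(x,y)|^q\dd x=q^{-d/2}D(y)^{1-q/2}.
\end{equation}
In terms of the singular values of $X_y$, we have $D\sim\prod_j(1+\sigma_j)$. Hence $1+|y|\lesssim D\lesssim(1+|y|)^d$, and a bounded perturbation of $X_y$ changes $D$ by a bounded factor. Every minor of $X_y$ has modulus at most $D$. It also follows from \eqref{gauss} that
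\begin{equation}\label{decay}
|Eg(z)|\lesssim(1+|z|)^{-1/2},\qquad z\in\R^{d+n}.
\end{equation}

\begin{proposition}\label{expo}
{\rm(1)} The number $q_G$ is rational, and the integral in \eqref{qG} converges if and only if $q>q_G$.

\noindent{\rm(2)} We have $w+2\le q_G\le2w+2-2/d$.

\noindent{\rm(3)} If $G$ contains $K_{a,b}$, then $q_G\ge a+b+1$. If $G$ contains a cycle of even length $\ell$, then $q_G\ge4+2/(\ell-2)$.
\end{proposition}

\begin{proof}
Let $V(\lambda)$ be the measure of $\{D\le\lambda\}$. By dominated convergence, if $\gamma>0$ and $D^{-\gamma}$ is integrable, then $V(\lambda)=o(\lambda^\gamma)$.

By \cite{CLR}, the volumes of a semialgebraic family of bounded sets are given by a polynomial in globally subanalytic functions of the parameter and their logarithms. Hence $V(\lambda)$ is asymptotic to $c\lambda^\theta(\log\lambda)^k$ for some $c>0$, rational $\theta$ and integer $k\ge0$. This proves (1), with $q_G=2+2\theta$.

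\emph{Lower bounds.} Suppose that for all large $R$ there is a set of $y$ of measure $\gtrsim R^\mu$ on which $X_y$ is within $O(1)$ of a matrix of rank at most $\rho$ and norm $O(R)$. Then $V(CR^\rho)\gtrsim R^\mu$, so
\begin{equation}\label{lower}
q_G\ge2+2\mu/\rho.
\end{equation}
We apply this to four sets. Coordinates of $y$ that are not mentioned range over $[0,1]$.
\begin{itemize}
\item If $w_i=w$ and $i$ has no loop, take $|y_{ij}|\le R$ for all neighbors $j$ of $i$. Then $\mu=w$ and $\rho=2$.
\item If $w_i=w$ and $i$ has a loop, take $y_{ii}\in[R,2R]$, and $|y_{ij}|\le R^{1/2}$ for the other $w-2$ neighbors. With $v$ the $i$th column of $X_y$, we have $X_y=vv^T/v_i+O(1)$. Thus $\mu=w/2$ and $\rho=1$.
\item The edges of $K_{a,b}$ index an $a\times b$ matrix $B$. Take its first row and column in $[R,2R]$, and take each other entry within $1$ of $B_{i1}B_{1j}/B_{11}$. Then $\mu=a+b-1$ and $\rho=2$.
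\item The edges of an even cycle index the nonzero entries of a square matrix $B$ of order $\ell/2$. Its determinant is a sum of two monomials with signs, one for each perfect matching of the cycle. Take $\ell-1$ entries in $[R,2R]$, and take the last within $1$ of the value that makes $\det B=0$. Then $\mu=\ell-1$ and $\rho=\ell-2$.
\end{itemize}
This proves (3) and the lower bound in (2).

\emph{Upper bound.} We apply symmetric Gaussian elimination to $X_y$, with pivots chosen as in \cite{BP}. Let $S$ be the current Schur complement, initially $X_y$, and let $\mu$ be the largest modulus of its entries. Stop if $\mu\le1$ or no index is left. If some $|S_{kk}|\ge\mu/2$, eliminate the block $\{k\}$. Otherwise eliminate a block $\{k,l\}$ with $|S_{kl}|=\mu$; its determinant has modulus at least $3\mu^2/4$. In either case the next Schur complement has entries $O(\mu)$.

Fix the sequence of blocks, with cardinalities $b_s\in\{1,2\}$, and fix the dyadic sizes $\mu_s$ of the successive values of $\mu$. Then $1\le\mu_s\lesssim\mu_1$. The product of the pivot determinants is a minor of $X_y$, so $D\gtrsim\prod_s\mu_s^{b_s}$.

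Consider an edge that meets the $s$th block but no earlier one. The corresponding entry of $X_y$ differs from an entry of the $s$th Schur complement by a function of the rows in the earlier blocks. Once those rows are fixed, it is therefore confined to an interval of length $O(\mu_s)$. Entries indexed by edges that meet no block are similarly confined to intervals of length $O(1)$.

The $s$th block meets at most $b_sw$ edges. The first block contains a loop or both ends of an edge, so it meets at most $b_1w-1$ edges. By Fubini's theorem, the set of $y$ under consideration has measure $\lesssim\mu_1^{-1}\prod_s\mu_s^{b_sw}$. Since $\sum_sb_s\le d$, for $w-1/d<\gamma<w$ we obtain
\[
\int D^{-\gamma}\dd y\lesssim1+\sum_{\mu_1\ge1\text{ dyadic}}(1+\log\mu_1)^d\,\mu_1^{d(w-\gamma)-1}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}\,{\rm(1)}]
Suppose that \eqref{aim} holds. Decomposing $g$ into unit cubes shows that $Eg\in L^q$. Hence $q>q_G$, by \eqref{gauss} and Proposition \ref{expo}.

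Next take $w_i=w$, and let $f$ be the characteristic function of $\{\xi\in[0,1]^d:\xi_i\le t\}$. Then $\|f\|_p=t^{1/p}$, and $|Ef|\gtrsim t$ on a box of measure $\sim t^{-w-1}$. Letting $t\to0$ gives the second condition in \eqref{nec}.
\end{proof}

\section{Symmetrization and the proof of Theorem \ref{general}}\label{sec3}

\subsection{A rearrangement inequality}
For $F\ge0$ on $\R$, let $F^*$ be its symmetric decreasing rearrangement. When $\Omega\equiv1$, the next lemma holds with constant $1$ by \cite{BLL}. The point is to allow a quadratic weight.

\begin{lemma}\label{rearr}
Let $L_1,\dots,L_N$ be nonzero linear forms that span the dual of $\R^k$. Let $\Omega\equiv1$, or let $\Omega=|P|^{-\alpha}$, where $P$ is a real quadratic form and $1/2<\alpha<1$. If $F_1,\dots,F_N\ge0$ have superlevel sets of finite measure, then
\[
\int_{\R^k}\Omega(s)\prod_lF_l(L_ls)\dd s\le C\int_{\R^k}\Omega(s)\prod_lF_l^*(L_ls)\dd s,
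\]
where $C$ depends only on $k$ and $\alpha$.
\end{lemma}

\begin{proof}
By the layer-cake formula, we may take $F_l=\chi_{A_l}$. After rescaling $L_l$, we may assume that $|A_l|=1$. Choose $k$ of the forms whose determinant has maximal modulus, say the first $k$, and use them as coordinates. By Cramer's rule, every $L_l$ now has coefficients of modulus at most $1$. So the product on the right equals $1$ on the cube $|s|_\infty<1/(2k)$.

By homogeneity, it remains to prove
\begin{equation}\label{cube}
\int_{A_1\times\dots\times A_k}\Omega\lesssim\int_{[-1,1]^k}\Omega.
\end{equation}
This is trivial if $\Omega\equiv1$. Let $\Omega=|P|^{-\alpha}$, and normalize $\|P\|=1$, where $\|P\|$ is the largest modulus of an entry of the symmetric matrix of $P$.

We use three facts about a real polynomial $\phi(t)=at^2+bt+c$ with discriminant $\Delta$, and a set $A$ of measure $1$:
\begin{align}
\int_A|\phi|^{-\beta}&\lesssim|a|^{-\beta}&&(0<\beta<1/2),\label{one}\\
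\int_A|\phi|^{-\beta}&\lesssim|\Delta|^{-\beta/2}&&(0<\beta<1),\label{two}\\
\int_\R|\phi|^{-\alpha}&\lesssim|a|^{\alpha-1}|\Delta|^{1/2-\alpha}&&(a\neq0).\label{three}
\end{align}
Let $Z$ be the set of real parts of the roots of $\phi$. The first two facts follow from $|\phi(t)|\ge|a|\operatorname{dist}(t,Z)^2$ and $|\phi(t)|\ge\frac12|\Delta|^{1/2}\operatorname{dist}(t,Z)$. The third follows by completing the square and scaling.

Suppose first that all diagonal entries of $P$ have modulus at most $1/2$, and say $|P_{12}|=1$. The discriminant of $P$ in $s_1$ is a quadratic polynomial in $s_2$ with leading coefficient at least $3$. Applying \eqref{two} in $s_1$ and then \eqref{one} in $s_2$ gives
\begin{equation}\label{four}
\int_{A_1\times\dots\times A_k}|P|^{-\beta}\lesssim\|P\|^{-\beta}
\end{equation}
for every $0<\beta<1$. Taking $\beta=\alpha$ proves \eqref{cube} in this case. Note also that for $\beta<1/2$, the bound \eqref{four} holds for every quadratic form, because \eqref{one} covers the case of a large diagonal entry.

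Now suppose that $|P_{11}|>1/2$. Write $P=P_{11}(s_1-\ell(s'))^2+\tilde P(s')$, where $s'=(s_2,\dots,s_k)$, and $\ell$ and $\tilde P$ have bounded coefficients. If $\tilde P=0$, the right side of \eqref{cube} is infinite. Otherwise, apply \eqref{three} in $s_1$, and then \eqref{four} to $\tilde P$ with $\beta=\alpha-1/2$. The left side of \eqref{cube} is then $\lesssim\|\tilde P\|^{1/2-\alpha}$.

On the other hand, $|P|\lesssim\|\tilde P\|$ on the set where $|s'|\le c$ and $|s_1-\ell(s')|\le c\|\tilde P\|^{1/2}$. For small $c$ this set lies in $[-1,1]^k$. Hence the right side of \eqref{cube} is $\gtrsim\|\tilde P\|^{1/2-\alpha}$.
\end{proof}

\subsection{Removing an $\epsilon$ loss}
The next lemma is a version of Tao's $\epsilon$-removal argument \cite{Tao}; see also \cite{Kim,CLMP}. We include the proof, since we need it off the diagonal and in higher codimension.

\begin{lemma}\label{removal}
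Let $1<p<\infty$ and $\max(p,p')\le q_0<\infty$. Suppose that $\|Ef\|_{L^{q_0}(B_R)}\lesssim R^\epsilon\|f\|_p$ for every $\epsilon>0$ and every $f$ supported in $[0,1]^d$. Then \eqref{aim} holds for all $q>q_0$.
\end{lemma}

\begin{proof}
Put $M=d+n$. We first show that if at most $N$ points $z_\nu$ are $L$-separated, with $L=(NR^{M+1})^2$, then
\begin{equation}\label{sparse}
\sum_\nu\|Ef\|_{L^{q_0}(B(z_\nu,R))}^{q_0}\lesssim R^\epsilon\|f\|_p^{q_0}.
\end{equation}
Choose a Schwartz function $\phi$ with $|\phi|\ge1$ on the unit ball and with compact Fourier support. Let $\phi_\nu=\phi((\cdot-z_\nu)/R)$, and let $F_\nu$ be the Fourier transform of $\phi_\nu Ef$. Then $\|F_\nu\|_1\lesssim\|f\|_1$ and $\|F_\nu\|_\infty\lesssim R^n\|f\|_\infty$.

The operator $T_\nu h=\phi_\nu E(g^{1/2}h)$ has $L^2$ norm $O(R^{n/2})$, by Plancherel's theorem in $x$. The kernel of $T_\nu T_\mu^*$ is $\phi_\nu(z)Eg(z-z')\overline{\phi_\mu(z')}$. For $\nu\ne\mu$, \eqref{decay} bounds its Hilbert--Schmidt norm by $CR^{M+1}L^{-1/2}=C/N$. Schur's test gives $\sum_\nu\|F_\nu\|_2^2\lesssim R^n\|f\|_2^2$. Interpolating among these three bounds, and using $q_0\ge\max(p,p')$, we get
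\[
\Big(\sum_\nu\|F_\nu\|_p^{q_0}\Big)^{1/q_0}\lesssim R^{n/p'}\|f\|_p.
\]
Each $F_\nu$ is supported in a bounded set of points $(\xi,\Q(\xi)+\zeta)$ with $|\zeta|\lesssim1/R$. Apply the hypothesis for each $\zeta$, and then H\"older's inequality in $\zeta$. This gives $\|Ef\|_{L^{q_0}(B(z_\nu,R))}\lesssim R^{\epsilon-n/p'}\|F_\nu\|_p$, and \eqref{sparse} follows.

Now let $\|f\|_p=1$, so that $|Ef|\le1$. Let $Z$ be a set of $N\ge2$ lattice points $z$ with $\|Ef\|_{L^{q_0}(z+[0,1]^M)}>\lambda$. Fix an integer $k\ge2$, and put $R_0=2M$ and $R_{j+1}=(N(2R_j)^{M+1})^2$. For each $z\in Z$ there is some $0\le j<k$ with
\[
\#\big(Z\cap B(z,R_{j+1})\big)\le N^{1/k}\,\#\big(Z\cap B(z,R_j)\big).
\]
One value of $j$ serves for at least $N/k$ points. Choose a maximal $R_{j+1}$-separated subset $\{z_\nu\}$ of these points. The disjoint balls $B(z_\nu,R_j)$ then contain at least $N^{1-1/k}/k$ points of $Z$.

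By \eqref{sparse} with $R=2R_j$, we have $\lambda^{q_0}N^{1-1/k}\lesssim_kN^{C_k\epsilon}$. Taking $k$ large and then $\epsilon$ small, we get $N\lesssim_\eta\lambda^{-q_0-\eta}$ for every $\eta>0$. So the $L^{q_0}$ norms of $Ef$ on unit lattice cubes are bounded in $\ell^q$ for $q>q_0$. The same holds for its suprema on these cubes, because $Ef$ is unchanged by convolution with a fixed Schwartz function.
\end{proof}

\subsection{Proof of Theorem \ref{general}\,{\rm(2)} and {\rm(3)}}
Let $q=2m\ge q_G$ be an even integer, so that $m\ge2$. Define $p$ by $\frac1p+\frac{w+1}q=1$. Since $q\ge w+2$, we have $\max(p,p')\le q$. For a weight $\omega$ on $\R$, put
\[
\Lambda_\omega(f):=\int|Ef(x,y)|^q\prod_{ij\in G}\omega(y_{ij})\dd x\dd y.
\]
We use either $\omega(t)=|t|^{-\epsilon}$ with $0<\epsilon<1/2$, or, if $G$ has no loop, $\omega(t)=e^{-\pi t^2/T^2}$. All constants below are independent of $T$.

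For $s,s'\in\R^{2m}$, let $\langle s,s'\rangle=\sum_{l\le m}s_ls'_l-\sum_{l>m}s_ls'_l$. Let $\Pi$ be the hyperplane $\sum_{l\le m}s_l=\sum_{l>m}s_l$. We identify $(\xi^1,\dots,\xi^{2m})\in(\R^d)^{2m}$ with the $d$ vectors $s^j=(\xi_j^l)_{l=1}^{2m}$. For nonnegative $f\in L^1\cap L^2$, Plancherel's theorem in $x$ gives
\begin{equation}\label{moment}
\Lambda_\omega(f)=\int_{\Pi^d}\prod_{l=1}^{2m}f(\xi^l)\prod_{ij\in G}\widehat\omega\big(\langle s^i,s^j\rangle\big),
\end{equation}
with a suitable normalization of Lebesgue measure on $\Pi$. For complex $f$, the same computation gives $\Lambda_\omega(f)\le\Lambda_\omega(|f|)$. Both statements are immediate when each edge carries a Gaussian weight. They extend to $\omega=|t|^{-\epsilon}$, with $\widehat\omega=c_\epsilon|t|^{\epsilon-1}$, by Tonelli's theorem, since this weight is a positive superposition of Gaussians.

Let $f\ge0$ be bounded and supported in $[0,1]^d$. Let $S_if$ be its symmetric decreasing rearrangement in $\xi_i$, with the other variables fixed. In \eqref{moment}, fix all $s^j$ with $j\ne i$. The remaining integral, over $s^i\in\Pi$, has the form in Lemma \ref{rearr}:
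\begin{itemize}
\item each factor $f(\xi^l)$ is a function of the coordinate $s_l^i$;
\item each edge $ij$ with $j\ne i$ contributes a symmetric decreasing function of a linear form in $s^i$, and this form is nonzero for almost every $s^j$;
\item a loop at $i$ contributes $c_\epsilon|\langle s^i,s^i\rangle|^{-\alpha}$, with $\alpha=1-\epsilon$.
\end{itemize}
Hence $\Lambda_\omega(f)\lesssim\Lambda_\omega(S_if)$. Consequently $\Lambda_\omega(f)\lesssim\Lambda_\omega(f^\#)$, where $f^\#=S_d\cdots S_1f$.

The function $f^\#$ is supported in $[-\frac12,\frac12]^d$ and has the same $L^p$ norm as $f$. It is even and nonincreasing in each $|\xi_j|$, since each $S_i$ preserves these properties in the other variables.

Let $\delta$ range over $\{2^{-1},2^{-2},\dots\}^d$, and put $c_\delta=f^\#(\delta/2)$ and $g_\delta(\xi)=g(\xi/\delta)$. We have $f^\#\le c_\delta$ where $\delta_j/2<|\xi_j|\le\delta_j$ for all $j$. We have $f^\#\ge c_\delta$ where $\delta_j/4<|\xi_j|\le\delta_j/2$ for all $j$. Thus $f^\#\lesssim\sum_\delta c_\delta g_\delta$ almost everywhere. Since \eqref{moment} is monotone in $f$, we conclude that
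\begin{equation}\label{domin}
\Lambda_\omega(f)\lesssim\Lambda_\omega\Big(\sum_\delta c_\delta g_\delta\Big),\qquad\sum_\delta c_\delta^p\,[\delta]\lesssim\|f\|_p^p.
\end{equation}

\emph{Proof of} (2). Take $q=q_G^*$ and $\omega=|t|^{-\epsilon}$. The integral of $\prod|y_{ij}|^{-\epsilon}$ over a unit cube centered at $y$ is $\lesssim(1+|y|)^{-\epsilon}\lesssim D(y)^{-\epsilon/d}$, and $D$ is comparable to a constant on this cube. Since $q\ge q_G$, \eqref{gauss} shows that $\Lambda_\omega(g)<\infty$. By \eqref{scale},
\[
\Lambda_\omega(g_\delta)=\Lambda_\omega(g)\prod_j\delta_j^{q-1-(1-\epsilon)w_j}\lesssim[\delta]^{q/p+\epsilon w}.
\]
Now \eqref{domin} and the triangle inequality give
\[
\Lambda_\omega(f)^{1/q}\lesssim\sum_\delta c_\delta[\delta]^{1/p+\epsilon w/q}\lesssim\|f\|_p.
\]
Therefore $\|Ef\|_{L^q(B_R)}\lesssim R^{n\epsilon/q}\|f\|_p$. Lemma \ref{removal} and interpolation give (2).

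\emph{Proof of} (3). Suppose that $G$ has no loop and that $q>q_G$. Letting $T\to\infty$ in \eqref{domin} gives $\|Ef\|_q\lesssim\|\sum_\delta c_\delta Eg_\delta\|_q$.

Let $\psi(x)=\prod_j\max(|x_j|,|x_j|^{-1})^\eta$, with $\eta>0$ small. Then $\sum_\delta\psi(\delta x)^{-q'}\lesssim1$. H\"older's inequality in $\delta$ and \eqref{scale} give
\[
\|Ef\|_q^q\lesssim\sum_\delta c_\delta^q\int|Eg_\delta|^q\,\psi(\delta x)^q\dd x\dd y\le\sum_\delta c_\delta^q[\delta]^{q/p}\int|Eg|^q\psi^q\dd x\dd y.
\]
For fixed $y$, the function $|Eg(\cdot,y)|^q$ is a multiple of a centered Gaussian density. Each coordinate has variance between $c$ and $CD(y)^2$. If $dq\eta<1$, H\"older's inequality bounds the mean of $\psi^q$ for this density by $CD(y)^{dq\eta}$.

Since $q>q_G$, the last integral is therefore finite for small $\eta$. Since $p\le q$, the last sum is $\lesssim\|f\|_p^q$ by \eqref{domin}. Interpolation completes the proof. \qed

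\section{Broad--narrow analysis and the proof of Theorem \ref{segre}}\label{sec4}

\subsection{Products of extensions}\label{products}
The following observations apply to every $\Q$. The product $Ef_1\cdots Ef_m$ is the inverse Fourier transform of the push-forward of $f_1\otimes\dots\otimes f_m$ under
\[
\Phi(\xi^1,\dots,\xi^m)=\sum_l\big(\xi^l,\Q(\xi^l)\big).
\]
Let $\mathcal N(\xi^1,\dots,\xi^m)$ be the orthogonal complement of the image of $d\Phi$. It consists of those $(x,y)$ for which the phase $x\cdot\xi+y\cdot\Q(\xi)$ is stationary at every $\xi^l$. We apply the constant rank theorem, and the Cauchy--Schwarz inequality on the fibers of $\Phi$, to functions supported near a given tuple of points.

(i) If $\mathcal N=\{0\}$, the push-forward has an $L^2$ density. Hence $\|\prod_lEf_l\|_2\lesssim\prod_l\|f_l\|_2$.

(ii) If $\dim\mathcal N=1$ near the tuple, then $\prod_lEf_l=(h\,\mathrm d\sigma)^\vee$ for a smooth hypersurface with normal line $\mathcal N$, where $\|h\|_{L^2(\sigma)}\lesssim\prod_l\|f_l\|_2$. If $(x,y)$ spans $\mathcal N$, the Hessian of $(x,y)\cdot\Phi$ is the direct sum of $m$ copies of $X_y$. So the second fundamental form of the hypersurface has rank $m\operatorname{rank}X_y$.

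We also use the theorem of Bennett, Carbery and Tao \cite[Theorem 1.16 and Section 5]{BCT}. Suppose that $k\ge2$ compact smooth hypersurface patches have unit normals satisfying $|\nu_1\wedge\dots\wedge\nu_k|\gtrsim1$ at all choices of points. Then
\begin{equation}\label{bct}
\Big\|\prod_{i=1}^k(h_i\,\mathrm d\sigma_i)^\vee\Big\|_{L^{2/(k-1)}(B_R)}\lesssim R^\epsilon\prod_{i=1}^k\|h_i\|_{L^2(\sigma_i)}.
\end{equation}

\subsection{The broad estimate}
For the rest of this section, $G=K_{a,b}$ and $d=a+b$. Write $\xi=(u,v)\in\R^a\times\R^b$. The phase is $x'\cdot u+x''\cdot v+u\cdot Bv$, where $B$ is an $a\times b$ matrix. Fix
\[
p=\frac{a+b+1}a>2,\qquad q>a+b+1,\qquad\kappa:=1-\frac1p-\frac{b+1}q>0.
\]

\begin{lemma}\label{broad}
Let $\xi^l=(u^l,v^l)$, $1\le l\le a+2$, be such that any $a+1$ of the $u^l$, and any $a+1$ of the $v^l$, are affinely independent. If each $f_l$ is supported in a sufficiently small neighborhood of $\xi^l$ and $\|f_l\|_2\le1$, then
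\[
\int_{B_R}\min_l|Ef_l|^q\lesssim R^\epsilon.
\]
\end{lemma}

\begin{proof}
Since $|Ef_l|\lesssim1$, we may lower $q$ as convenient.

Suppose that $a<b$. Stationarity in $v$ at $\xi^l$ means $x''+B^Tu^l=0$. At $a+1$ of the points this forces $B=0$ and $x''=0$, and then stationarity in $u$ gives $x'=0$. So (i) gives the estimate at the exponent $2a+2\le a+b+1$.

Suppose that $a=b$. For a set $T$ of $a$ indices, let $\lambda_T(u)$ and $\mu_T(v)$ be nonzero affine functions that vanish at the $u^l$ and the $v^l$ with $l\in T$, respectively. The space $\mathcal N((\xi^l)_{l\in T})$ is determined by the conditions
\[
B(v^l-v^{l'})=0,\qquad B^T(u^l-u^{l'})=0\qquad(l,l'\in T).
\]
It is therefore a line, also for nearby tuples. It is spanned by the coefficients of the phase $\lambda_T(u)\mu_T(v)$, with the constant term dropped.

Choose homogeneous coordinates $t_0,\dots,t_a$ in which the points $u^l$ form the standard projective frame. Choose $t'_0,\dots,t'_a$ in the same way for the $v^l$. Up to nonzero factors, the functions $\lambda_T\mu_T$ are
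\[
t_it_i'\qquad\text{and}\qquad(t_i-t_j)(t_i'-t_j')\quad(i<j).
\]
These are linearly independent. Modulo constants, they span a space of dimension at least $\binom{a+2}2-1\ge2a+1$.

Hence there are $k=2a+1$ sets $T$ whose lines $\mathcal N$ are linearly independent. Apply (ii) and \eqref{bct} to the corresponding products $\prod_{l\in T}Ef_l$. Since $2/(k-1)=1/a$, this gives the estimate at the exponent $2a+1$.
\end{proof}

\subsection{The narrow estimate and the conclusion}
Let $A=A(R)<\infty$ be the best constant in $\|Ef\|_{L^q(B_R)}\le A\|f\|_p$ for $f$ supported in $[0,1]^d$. Suppose that on the support of $f$, either $u$ or $v$ lies within $3/K$ of a fixed proper affine subspace. Then
\begin{equation}\label{gain}
\|Ef\|_{L^q(B_R)}\le CK^{-\kappa}A\|f\|_p,
\end{equation}
with $C$ independent of $K$ and $R$.

To see this for $u$, substitute $u=u_0+L\tilde u$, where $\|L\|\lesssim1$ and $|\det L|\sim1/K$, so that $\tilde u$ lies in the unit cube. The surface is preserved, and the physical variables change by
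\[
(x',x'',B)\mapsto(L^Tx',\,x''+B^Tu_0,\,L^TB).
\]
This map has bounded norm and determinant $(\det L)^{b+1}$, which gives \eqref{gain}. For $v$, the exponent $b+1$ is replaced by $a+1\le b+1$.

\emph{Parameters.} For $0\le j\le a-1$, call a sequence of points $(j,K)$-\emph{generic} if each $u^l$ is at distance at least $1/K$ from the affine span of any nonempty set of at most $j+1$ earlier $u$'s, and the same holds for the $v^l$. Define integers, in decreasing order of $j$, by
\[
M_{a-1}=a+2,\qquad P_j=2^{M_j+1},\qquad M_{j-1}=(j+1)2^{P_j}.
\]
We choose dyadic numbers successively, independently of $R$, so that
\[
1\ll K_0\ll\rho_0^{-1}\ll K_1\ll\rho_1^{-1}\ll\dots\ll K_{a-1}\ll\rho_{a-1}^{-1}.
\]
Put $\rho_{-1}=c_{-1}=1$ and $c_j=\frac12\rho_j^dc_{j-1}$.

Let $\|f\|_p=1$. At a point $z$, call a dyadic $\rho_j$-cube $\tau$ \emph{significant} if $|Ef_\tau(z)|\ge c_j|Ef(z)|$. Call $z$ $j$-\emph{broad} if there are $M_j$ significant $\rho_j$-cubes whose centers form a $(j,K_j)$-generic sequence.

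\emph{Broad points.} The $(a-1,K_{a-1})$-generic sequences of length $a+2$ lie in a compact set of tuples satisfying the hypothesis of Lemma \ref{broad}. So if $\rho_{a-1}$ is small, the lemma applies to each of the finitely many relevant tuples of cubes. The $(a-1)$-broad points therefore contribute $O(R^\epsilon)$ to $\int_{B_R}|Ef|^q$.

\emph{Narrow points.} At any other point $z$, let $j$ be the least index for which $z$ is not $j$-broad. Fix maximal $K_j^{-1}$-separated families of $j$-planes meeting the unit cubes of $\R^a$ and of $\R^b$. Here the distance between planes is the Hausdorff distance inside a large fixed ball. For each such plane, form the union of the $\rho_j$-cubes whose centers have their $u$-part, respectively $v$-part, within $2/K_j$ of it. We call these unions \emph{plates}.

Take a $(j,K_j)$-generic sequence of centers of significant $\rho_j$-cubes that cannot be extended. It has fewer than $M_j$ terms. Hence all significant $\rho_j$-cubes lie in a union $U$ of at most $P_j$ plates. If $\theta$ is a significant $\rho_{j-1}$-cube, the choice of $c_j$ gives
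\[
|Ef_{\theta\cap U}(z)|\ge\tfrac12c_{j-1}|Ef(z)|.
\]
By inclusion--exclusion, there is an intersection $\Sigma$ of a nonempty subfamily of these plates such that
\[
|Ef_{\theta\cap\Sigma}(z)|\ge2^{-P_j-1}c_{j-1}|Ef(z)|.
\]
If $j\ge1$, then $z$ is $(j-1)$-broad. By pigeonholing, $j+1$ cubes $\theta_0,\dots,\theta_j$ whose centers form a $(j-1,K_{j-1})$-generic sequence share the same $\Sigma$. If $j=0$, take $\theta_0=[0,1]^d$. In both cases,
\begin{equation}\label{narrow}
|Ef(z)|^q\le C_j\prod_{l=0}^j|Ef_{\theta_l\cap\Sigma}(z)|^{q/(j+1)}.
\end{equation}
Here and below, $C_j$ may depend on $K_i$ and $\rho_i$ for $i<j$, but not on $K_j$ or $\rho_j$.

Pick one point from each $\theta_l$. Since $\rho_{j-1}$ is small compared with $K_{j-1}^{-1}$, the $u$-parts of these points span a $j$-simplex of volume at least $1/C_j$, and so do their $v$-parts. A $j$-plane that passes within $3/K_j$ of all the vertices of such a simplex lies within $C_j/K_j$ of their affine span. So at most $C_j$ plates, and hence at most $C_j$ of the possible sets $\Sigma$, contain all the chosen points. This gives
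\[
\sum_\Sigma\prod_{l=0}^j\int_{\theta_l\cap\Sigma}|f|^p\le C_j.
\]
Since $q>ap\ge(j+1)p$, it follows that
\[
\sum_\Sigma\prod_{l=0}^j\|f_{\theta_l\cap\Sigma}\|_p^{q/(j+1)}\le C_j.
\]
Sum \eqref{narrow} over all possible $\theta_0,\dots,\theta_j$ and $\Sigma$, integrate, and apply H\"older's inequality and \eqref{gain}. The narrow points with index $j$ contribute at most $C_jK_j^{-\kappa q}A^q$.

Choose $K_j$ so that $C_jK_j^{-\kappa q}\le1/(2a)$. Then $A^q\le C_\epsilon R^\epsilon+\frac12A^q$, so $A^q\lesssim R^\epsilon$. Since $q>a+b+1$ was arbitrary, Lemma \ref{removal} and interpolation give the range in Theorem \ref{segre}. Finally, Theorem \ref{general}\,(1) and Proposition \ref{expo}\,(3) give $q_G=a+b+1$. \qed

\section{The proof of Theorem \ref{exact}}\label{sec5}

We say that $G$ has property $\mathcal B(s,r)$ if
\[
\|Ef_1Ef_2\|_r\lesssim\|f_1\|_s\|f_2\|_s
\]
whenever $f_1$ and $f_2$ are supported in axis-parallel boxes in $[0,3]^d$ whose $j$th sides are at distance at least $1$ for every $j$. This property persists when $s$ or $r$ is increased.

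\subsection{From bilinear to linear estimates}
Passing from bilinear to linear estimates on the critical line goes back to Tao, Vargas and Vega \cite{TVV}. Stovall \cite{Sto} did this for the two-parameter scaling of the hyperbolic paraboloid. The following argument works for any number of parameters.

\begin{proposition}\label{bilin}
Let $2\le s<p<q<\infty$ and $\frac1p+\frac{w+1}q\le1$. If $G$ has property $\mathcal B(s,q/2)$, then \eqref{aim} holds.
\end{proposition}

\begin{proof}
Call two intervals $I,I'$ \emph{separated} if $\operatorname{dist}(I,I')\ge\min(|I|,|I'|)$. Call two axis-parallel boxes separated if their $j$th sides are separated for every $j$.

\emph{Step 1: separated boxes.} Let $\|f\|_p=1$. We claim that for separated boxes $\tau,\tau'\subset[0,1]^d$,
\begin{equation}\label{sep}
\|Ef_\tau Ef_{\tau'}\|_{q/2}\lesssim1.
\end{equation}
For each $j$, let $\ell_j$ be the length of the shorter of the two $j$th sides. Cut the longer side into the pieces whose distance from the shorter side lies in $[\delta_j,2\delta_j)$, where $\delta_j=2^{k_j}\ell_j\le1$ and $k_j\ge0$. This writes $Ef_\tau Ef_{\tau'}$ as a sum, over $(k_1,\dots,k_d)$, of products $Ef_1Ef_2$.

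The supports of $f_1$ and $f_2$ lie in a common box with sides $3\delta_j$, and they are at distance at least $\delta_j$ in the $j$th coordinate. The product of their measures is at most $\prod_j2^{-k_j}\delta_j^2$. By \eqref{scale}, property $\mathcal B(s,q/2)$ and H\"older's inequality,
\begin{align*}
\|Ef_1Ef_2\|_{q/2}&\lesssim\prod_j\delta_j^{2-\frac{2(w_j+1)}q-\frac2s}\,\|f_1\|_s\|f_2\|_s\\
&\le\prod_j\delta_j^{2(1-\frac1p-\frac{w_j+1}q)}\,2^{-k_j(\frac1s-\frac1p)}.
\end{align*}
The powers of $\delta_j$ are nonnegative and $s<p$. Summing over the $k_j$ proves \eqref{sep}.

\emph{Step 2: slabs of equal mass.} Let $A<\infty$ be the best constant in $\|Ef\|_{L^q(B_R)}\le A\|f\|_p$ for $f$ supported in $[0,1]^d$. Fix such an $f$ with $\|f\|_p=1$, and a large integer $N$. For each $j$, divide $[0,1]$ into $N$ intervals $I$ so that every slab $\{\xi_j\in I\}$ carries mass $1/N$ for the measure $|f|^p\dd\xi$. The products of these intervals divide the cube into $N^d$ boxes. At a point $z$, call a box $\tau$ \emph{significant} if $|Ef_\tau(z)|\ge\frac12N^{-d}|Ef(z)|$.

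Any four intervals $I_1<I_2<I_3<I_4$ of a partition include a separated pair. Indeed, if $I_1,I_3$ are not separated then $|I_2|<|I_3|$, and if $I_2,I_4$ are not separated then $|I_3|<|I_2|$.

It follows that there is $M=M(d)$ such that any $M$ boxes, no two of which lie in a common slab, include a separated pair. Otherwise, color each pair by a coordinate in which it is not separated. For large $M$, Ramsey's theorem gives four boxes all of whose pairs have the same color, a contradiction.

If two significant boxes $\tau,\tau'$ are separated, then $|Ef(z)|\le2N^d|Ef_\tau(z)Ef_{\tau'}(z)|^{1/2}$. If not, a maximal family of significant boxes with no two in a common slab has fewer than $M$ members. All significant boxes then lie in a union $U$ of at most $dM$ slabs, and $|Ef(z)|\le2|Ef_U(z)|$.

For nonempty $J\subset\{1,\dots,d\}$, let $\mathcal P_J$ be the partition of the cube obtained by intersecting one slab for each coordinate in $J$. Applying inclusion--exclusion to $U$, we obtain at every point
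\[
|Ef|\le2N^d\sum_{\tau,\tau'\text{ separated}}|Ef_\tau Ef_{\tau'}|^{1/2}+C_d\sum_J\Big(\sum_{\theta\in\mathcal P_J}|Ef_\theta|^q\Big)^{1/q}.
\]
Every $\theta\in\mathcal P_J$ has $\|f_\theta\|_p^p\le1/N$, so $\sum_{\theta\in\mathcal P_J}\|f_\theta\|_p^q\le N^{1-q/p}$. Together with \eqref{sep}, this gives
\[
A\le C_N+C_dN^{\frac1q-\frac1p}A.
\]
Since $p<q$, we can choose $N$ so that the last term is at most $A/2$. Thus $A$ is bounded independently of $R$.
\end{proof}

\subsection{The bilinear estimates}

\begin{lemma}\label{build}
Let $2\le s\le r$. If every component of the core of $G$ has property $\mathcal B(s,r)$, then so does $G$.
\end{lemma}

\begin{proof}
The property holds for a single isolated vertex, by the Hausdorff--Young inequality. It therefore suffices to show that it is preserved by disjoint unions and by attaching a vertex of degree one.

For a disjoint union of $G_1$ and $G_2$, let $E_2$ denote extension in the variables of $G_2$. Apply the estimate for $G_1$, with the physical variable $z$ of $G_2$ fixed. The resulting bound is the $L^s_{\xi,\eta}$ norm of $E_2f_1(\xi,z)\,E_2f_2(\eta,z)$, where $\xi$ and $\eta$ are frequency variables of $G_1$. Take the $L^r_z$ norm, move it inside by Minkowski's inequality, and apply the estimate for $G_2$.

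Now let $G$ be obtained from $G'$ by joining a new vertex $d$ to a vertex $i$. Write $\xi=(\xi',\xi_d)$, and let $h_l(\xi',t)=\int f_l(\xi)e(t\xi_d)\dd\xi_d$. For fixed $x_d$ and $y_{id}$, the function $Ef_l$ is the extension for $G'$ of $h_l(\xi',x_d+y_{id}\xi_i)$. The estimate for $G'$ and Minkowski's inequality give
\[
\|Ef_1Ef_2\|_r\lesssim\Big\|\,\big\|h_1(\xi',x_d+y_{id}\xi_i)\,h_2(\eta',x_d+y_{id}\eta_i)\big\|_{L^r_{x_d,y_{id}}}\Big\|_{L^s_{\xi',\eta'}}.
\]
Since $|\xi_i-\eta_i|\ge1$ on the supports, the inner norm is at most $\|h_1(\xi',\cdot)\|_r\|h_2(\eta',\cdot)\|_r$. The Hausdorff--Young and H\"older inequalities finish the proof, because $r'\le2\le s$.
\end{proof}

\begin{lemma}\label{cycles}
An odd cycle has property $\mathcal B(2,2)$. A cycle of even length $\ell$ has property $\mathcal B\big(2,2+\frac2{\ell-2}\big)$.
\end{lemma}

\begin{proof}
By compactness, it suffices to work near a pair $(\xi,\eta)$ for which $h=\xi-\eta$ has no zero coordinate. The space $\mathcal N(\xi,\eta)$ of Section \ref{products} is isomorphic to $\{y:X_yh=0\}$. The equation $X_yh=0$ says that the numbers $y_{ij}h_ih_j$ on any two consecutive edges add up to zero.

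For an odd cycle, including a loop, this forces $y=0$. So (i) of Section \ref{products} applies.

For an even cycle, the solutions form a line, and every nonzero solution has all its coordinates nonzero. For such a solution,
\[
X_y=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},
\]
where $B$ is singular of order $\ell/2$ and has an invertible triangular submatrix of order $\ell/2-1$. Hence $X_y$ has rank $\ell-2$. By (ii), the product $Ef_1Ef_2$ is an extension from a hypersurface with $2\ell-4$ nonzero principal curvatures.

Greenleaf's theorem \cite{Gre} states that extension from a compact hypersurface patch with at least $k$ nonzero principal curvatures maps $L^2$ to $L^{2+4/k}$. Taking $k=2\ell-4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Necessity follows from Theorem \ref{general}\,(1) and $q_G\ge w+2$.

For sufficiency, put $s=(w+2)/2\ge2$. By interpolation, we may assume that $\frac1p+\frac{w+1}q=1$ and that $q>w+2$ is so close to $w+2$ that $s<p<q$. By Proposition \ref{bilin} and Lemma \ref{build}, it suffices to check $\mathcal B(s,q/2)$ for each component $H$ of the core.

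In case (a), this follows from Lemma \ref{cycles}. The same lemma covers case (b) when the cycle has length $\ell\ge6$, since $q/2>5/2\ge2+2/(\ell-2)$.

In the remaining cases, $w(H)\le w-1$, and so
\[
\frac1s+\frac{w(H)+1}q<1.
\]
The extension operator of $H$ then maps $L^s$ to $L^q$. For the four-cycle this is Theorem \ref{segre}, since $q>5$. In case (c) it is Theorem \ref{general}\,(2). H\"older's inequality now gives $\mathcal B(s,q/2)$.

The last assertion in (c) follows from $q_H^*\le2w(H)+2$.
\end{proof}

\section{Final remarks and more applications}\label{final}

We first treat the perturbed tuples in Case (2) of \cite[Theorem 1.1]{CMP}.

\begin{corollary}\label{perturbed}
Let $\Q'(\xi)$ be the tuple of a graph $G'$ that satisfies the hypotheses of Theorem \ref{exact}, and let $w'=w(G')$. Let $Q(\xi)$ be any quadratic form, and let $P(\eta)\not\equiv0$ be a quadratic form in new variables. For the tuple $(\Q'(\xi),Q(\xi)+P(\eta))$, the estimate \eqref{aim} holds if and only if
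\[
q>w'+2,\qquad\frac1p+\frac{w'+1}q\le1.
\]
If instead $w(G')=1$, then \eqref{aim} holds for $q>4$ and $\frac1p+\frac3q\le1$.
\end{corollary}

\begin{proof}
We prove sufficiency first. Diagonalize $P$, and absorb all but one of its variables into $\xi$ as isolated vertices. We may thus assume that $P=\pm\eta^2$ with $\eta\in\R$.

By interpolation, we may take $(p,q)$ on the stated line, with $2<p<q$. Then \eqref{aim} holds both for the parabola and for $G'$, by Theorem \ref{exact}. If $w(G')=1$, the core of $G'$ is empty, and we use Lemma \ref{build} and Proposition \ref{bilin} with $s=2$ instead.

Let $h_{\sigma,t}(\xi)=\int e(\sigma\eta\pm t\eta^2)f(\xi,\eta)\dd\eta$. For fixed $(\sigma,t)$, the function $Ef$ is the extension for $G'$ of $e(tQ)h_{\sigma,t}$. Hence
\[
\|Ef\|_q\lesssim\|h\|_{L^q_{\sigma,t}L^p_\xi}\le\|h\|_{L^p_\xi L^q_{\sigma,t}}\lesssim\|f\|_p.
\]

For necessity, note that \eqref{gauss} is valid for every tuple of quadratic forms. Restrict the physical variable $t$ of the last component to a small interval about $0$. The Hessian of the phase is then a bounded perturbation of that of $G'$. So both tests in the proof of Theorem \ref{general}\,(1) apply, and they give the stated conditions.
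\end{proof}

In the setting of \cite{CMP}, the graph $G'$ is obtained by deleting the edge that carries the perturbation. The corollary then contains the range \eqref{cmp}, and it can be strictly larger even in the interior. For example, the exact range for $(\xi_1\xi_2,\xi_1\xi_3,\xi_1\xi_4+\eta^2)$ is $q>4$ and $\frac1p+\frac3q\le1$, whereas \eqref{cmp} requires $q>5$.

As a check on Theorem \ref{general}, consider the tuple of all monomials in $d$ variables. The matrices within $O(1)$ of rank one give $\mu=d$ and $\rho=1$ in \eqref{lower}. In the elimination argument, the $s$th block meets at most $b_sd$ edges. Hence $q_G=2d+2$, which is even. Theorem \ref{general} gives $q>2d+2$ and $\frac1p+\frac{d+2}q<1$, which is the interior of the range in \cite{BL,Obe}.

Two questions remain open. The first is whether \eqref{aim} holds for $q_G<q\le q_G^*$ for every graph. Among graphs with $w\ge2$, the simplest undecided cases are the cycles of even length $\ell\ge6$. For these, Proposition \ref{bilin} and Lemma \ref{cycles} give \eqref{aim} when
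\[
q\ge4+\frac4{\ell-2},\qquad\frac1p+\frac3q\le1,
\]
while Proposition \ref{expo} shows that $q>4+\frac2{\ell-2}$ is necessary.

The second question concerns the critical line in the cases that are not covered by Theorem \ref{general}\,(3) or Theorem \ref{exact}. Our proofs of Theorems \ref{general}\,(2) and \ref{segre} pass through Lemma \ref{removal}, which does not reach that line.

\end{document}
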